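\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the colorful Helly theorem for volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov recently proved that if every rainbow intersection from $2d$ finite
families of convex sets in $\R^d$ has volume at least one, then one of the
families has intersection of volume at least $d^{-O(d^2)}$. We give a
two-page proof from the classical theorems of Helly and John. It consists
of an extremal argument for the width in a random direction.
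\end{abstract}

\maketitle

\section{Introduction}

Let $\F_1,\dots,\F_{2d}$ be finite non-empty families of convex sets in
$\R^d$, called \emph{colors}. A \emph{rainbow} is an intersection
$F_1\cap\dots\cap F_{2d}$ with $F_i\in\F_i$ for every $i$. We give a new
proof of the following theorem.

\begin{theorem}[Ivanov {\cite[Theorem 1.1]{Iv}}]\label{thm:main}
If every rainbow has volume at least $1$, then
$\vol\bigl(\bigcap\F_i\bigr)\ge\gamma_d$ for some $i$, where $\gamma_1=1$
and $\gamma_d=d^{-O(d^2)}$ for $d\ge2$. The number $2d$ of colors is
optimal.
\end{theorem}

\subsection*{Previous results}
The uncolored case $\F_1=\dots=\F_{2d}$ is due to B\'ar\'any, Katchalski
and Pach \cite{BKP}. In that case Nasz\'odi \cite{Na} improved the bound to
$d^{-O(d)}$, and Brazitikos \cite{Br} to $(Cd)^{-3d/2}$. Colorful versions
were proved with $d(d+3)/2$ colors and bound $d^{-O(d)}$ by Sarkar, Xue and
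Sober\'on \cite{SXS}, and with $3d$ colors and bound $d^{-O(d^2)}$ by
Dam\'asdi, F\"oldv\'ari and Nasz\'odi \cite{DFN}, who asked whether $2d$
colors suffice. B\'ar\'any, Miraftab and Theocharous \cite{BMT} settled the
planar case using random lattices.

To our knowledge, Ivanov's is the only previous proof in all dimensions.
It uses the uncolored theorem to reduce to halfspaces in general position.
It then combines Minkowski's facet identities, the isoperimetric
inequality, operator scaling, Gurvits's mixed-discriminant inequality, two
identities for determinant-weighted sums over simplicial cones, and
polarity.

\subsection*{What is new}
The proof below needs none of these tools, and it works with the convex
sets themselves. It gives $\gamma_d=(2d)^{-6d^2-7d}$ for $d\ge2$. Its new
ingredient is an exchange lemma (Lemma~\ref{lem:exchange}), together with
the observation that a random direction satisfies its hypotheses.

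Here is the idea. We cut all rainbows by one convex set $H$, chosen so
that the smallest cut rainbow is much smaller than every uncut one, and we
put that smallest set in John position. In a random direction it is
narrow, while no uncut rainbow is. Moreover, every narrow cut rainbow
contains a ball of a definite size, because a very thin ellipsoid of given
volume is wide in most directions. Now the width of an intersection in a
fixed direction is determined by $2d$ of the sets. For a narrow cut
rainbow, $H$ must be one of them. This leaves one color free, and an
extremal choice puts a common ball in all members of that color.

The proof occupies Sections~\ref{sec:exchange}--\ref{sec:main}.
Section~\ref{sec:more} contains two complements: a slightly better
constant than in \cite{Iv}, and a short deduction of the colorful Steinitz
theorem of \cite{Iv}. We do not settle whether $\gamma_d$ can be taken to
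be $d^{-O(d)}$.

\subsection*{Sources of ideas}
The extremal choice follows Lov\'asz's proof of the colorful Helly theorem
(see \cite{Ba}). The cut is a variant of the ``lowest ellipsoid'' of
\cite{DFN}. Helly theorems for the width in a fixed direction appear in
\cite{So,DS}, and Helly theorems for inscribed ellipsoids in
\cite{DFN,SXS}. A union bound over all rainbows is used in \cite{BMT}, and
a narrow strip in a generic direction is used in \cite{Iv}.

\subsection*{Tools}
Let $B$ be the closed unit ball of $\R^d$. An \emph{ellipsoid} is an image
of $B$ under an invertible affine map. We use two classical theorems.

\smallskip\noindent
\textbf{Helly's theorem} \cite{He}. \emph{If finitely many convex sets in
$\R^m$ have no common point, then some subfamily of at most $m+1$ of them
has no common point.}

\smallskip\noindent
\textbf{John's theorem} \cite{Jo}, \cite[Lecture 3]{Ball}. \emph{If $E$ is
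an ellipsoid of largest volume in a convex body $K\subset\R^d$, then $K$
lies in the dilate of $E$ by the factor $d$ about its center. In
particular, $\vol E\ge d^{-d}\vol K$.}

\section{The exchange lemma}\label{sec:exchange}

For $u\in\R^d$ and a non-empty compact set $C\subset\R^d$, put
\[
 w_u(C)=\max_{x,y\in C}\ip{u}{x-y}.
\]
Given $u$ and a number $t>0$, call $C$ \emph{narrow} if $w_u(C)\le 2t$.

\begin{lemma}\label{lem:exchange}
Suppose that all members of $\F_1,\dots,\F_{2d}$ are compact, and let $H$
be a compact convex set meeting every rainbow. Let $u\in\R^d$ and $t,r>0$
be such that
\begin{enumerate}
\item[(a)] $w_u(R_0\cap H)\le t$ for some rainbow $R_0$;
\item[(b)] no rainbow is narrow;
\item[(c)] if $R$ is a rainbow and $R\cap H$ is narrow, then $R\cap H$
contains a ball of radius $2r$.
\end{enumerate}
Then $\bigcap\F_i$ contains a ball of radius $r$ for some $i$.
\end{lemma}

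\begin{proof}
For a compact convex set $C\subset\R^d$, put
\[
 \widehat C=\{(x,y)\in\R^{2d}:\ x+rB\subset C,\ \ y+rB\subset C\}.
\]
This set is compact and convex, and
$\widehat{C\cap D}=\widehat C\cap\widehat D$. Order the points
$(x,y)\in\R^{2d}$ by the value of $\ip{u}{x-y}$, breaking ties
lexicographically. In this total order $\prec$, every non-empty compact
set has a greatest point, and the points greater than a given point form a
convex set. When $\widehat C\ne\varnothing$, let $m(C)$ be its greatest
point.

Consider the narrow sets of the form $R\cap H$, where $R$ is a rainbow.
There is at least one by (a), and $m$ is defined on all of them by (c).
Among them choose
\[
 P=F_1\cap\dots\cap F_{2d}\cap H
\]
with the least $m(P)$, and write $m(P)=(x,y)$. Since
$m(P)\preceq m(R_0\cap H)$, condition (a) gives $\ip{u}{x-y}\le t$.

The $2d+2$ convex sets
\[
 \widehat F_1,\ \dots,\ \widehat F_{2d},\quad \widehat H,\quad
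 \{z\in\R^{2d}: z\succ(x,y)\}
\]
have no common point. By Helly's theorem in $\R^{2d}$, this remains true
after omitting a suitable one of them. The omitted set is not the last
one, since all the others contain $(x,y)$. Hence, omitting one of
$F_1,\dots,F_{2d},H$ from the intersection defining $P$, we obtain a set
$Q\supset P$ with $m(Q)=(x,y)$.

We claim that $Q$ is narrow. By (c), it contains a ball $c+2rB$. For any
$p,q\in Q$, convexity gives
$\bigl(\frac{p+c}{2},\frac{q+c}{2}\bigr)\in\widehat Q$. Therefore
\[
 \tfrac12\ip{u}{p-q}\le\ip{u}{x-y}\le t,
\]
which proves the claim.

By (b), $Q$ is not a rainbow. So the omitted set is not $H$; say it is
$F_i$. Let $F\in\F_i$ be arbitrary. Then $Q\cap F$ is narrow and has the
form $R\cap H$ with $R$ a rainbow. The choice of $P$ and the inclusion
$Q\cap F\subset Q$ give
\[
 (x,y)=m(P)\preceq m(Q\cap F)\preceq m(Q)=(x,y).
\]
Thus $(x,y)\in\widehat F$. Hence $x+rB\subset F$ for every $F\in\F_i$.
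\end{proof}

\section{A cut and a random direction}

\begin{proposition}\label{prop:bounded}
Suppose that every color has at most $n$ members and every rainbow
contains an ellipsoid of volume $v$. Put
\[
 t=4d^{3/2},\qquad T=4n^{2d}t^d.
\]
Then $\bigcap\F_i$ contains an ellipsoid of volume $v/T^{d+1}$ for some
$i$.
\end{proposition}

\begin{proof}
Fix an ellipsoid of volume $v$ in each rainbow, and replace every member
of every color by the convex hull of the fixed ellipsoids that it
contains. This shrinks the sets and preserves the hypothesis. So we may
assume that all the sets are compact.

\smallskip
\emph{The cut.}
In each rainbow $R$, choose an ellipsoid $E_R$ of volume $v/T$ for which
$s_R=\max_{x\in E_R}|x|$ is as small as possible; it exists by
compactness. Let $R_0$ be a rainbow with the largest $s_R$, and put
$H=s_{R_0}B$. Then $E_R\subset R\cap H$ for every $R$. Moreover, $E_{R_0}$
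is an ellipsoid of largest volume in $R_0\cap H$. Indeed, a larger one,
shrunk about its center to volume $v/T$, would lie in $R_0$ and in the
interior of $H$, contrary to the choice of $E_{R_0}$.

Apply to all the sets, including $H$, an affine map taking $E_{R_0}$ to
$B$. In the new coordinates:
\begin{itemize}
\item $R_0\cap H\subset dB$, by John's theorem;
\item each rainbow $R$ contains an ellipsoid whose semi-axes have product
$T$;
\item each $R\cap H$ contains $E_R$, whose semi-axes have product $1$.
\end{itemize}
It suffices to find a ball of radius $r=1/T$ in some $\bigcap\F_i$, since
its preimage is an ellipsoid of volume $T^{-d}\cdot v/T$.

\smallskip
\emph{The direction.}
Let $u$ be a standard Gaussian vector in $\R^d$. Consider a fixed
ellipsoid $E$ with semi-axes $a_1\le\dots\le a_d$, and let $u_1,\dots,u_d$
be the coordinates of $u$ along its axes. Then $w_u(E)\ge2a_j|u_j|$ for
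every $j$. The $u_j$ are independent and have density less than $1/2$, so
\begin{equation}\label{eq:narrow}
 \Pr(E\text{ is narrow})
 \le\prod_{j=1}^d\Pr\Bigl(|u_j|\le\frac t{a_j}\Bigr)
 \le\min\Bigl(1,\frac t{a_1}\Bigr)\prod_{j=2}^d\frac t{a_j}
 =\frac{t^{d-1}\min(a_1,t)}{a_1\cdots a_d}.
\end{equation}
There are at most $n^{2d}$ rainbows. We check that each hypothesis of
Lemma~\ref{lem:exchange} fails with probability at most $1/4$.
\begin{enumerate}
\item[(a)] Since $w_u(R_0\cap H)\le2d|u|$, failure implies $|u|^2>4d$. As
$\mathbb E|u|^2=d$, this has probability at most $1/4$ by Markov's
inequality.
\item[(b)] If a rainbow is narrow, so is the ellipsoid with
$a_1\cdots a_d=T$ inside it. By \eqref{eq:narrow}, failure has probability
at most $n^{2d}t^d/T=1/4$.
\item[(c)] Failure implies that some $E_R$ with $a_1<2r=2/T$ is narrow. By
\eqref{eq:narrow}, this has probability at most
$n^{2d}t^{d-1}\cdot2/T=1/(2t)\le1/4$.
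\end{enumerate}
Hence some $u$ satisfies (a), (b) and (c), and Lemma~\ref{lem:exchange}
gives the required ball.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $d\ge2$. A convex set of volume at least $1$ contains a compact convex
set of volume at least $1/2$. So, by John's theorem, every rainbow
contains an ellipsoid of volume $v=(2d)^{-d}$. Put $n=d(d+3)/2+1$, let $T$
be as in Proposition~\ref{prop:bounded}, and put $\gamma=v/T^{d+1}$.

Suppose that no $\bigcap\F_i$ contains an ellipsoid of volume at least
$\gamma$. Every ellipsoid has the form $c+AB$ with $A$ symmetric and
positive definite. For a convex set $F$, the set of such pairs $(c,A)$
with
\[
 c+AB\subset F,\qquad \det A\cdot\vol B\ge\gamma
\]
is convex, because $\log\det$ is concave. These sets lie in a space of
dimension $n-1$. By Helly's theorem, each $\F_i$ has a subfamily of at
most $n$ members whose intersection contains no ellipsoid of volume at
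least $\gamma$. These subfamilies contradict
Proposition~\ref{prop:bounded}.

Thus $\vol\bigl(\bigcap\F_i\bigr)\ge\gamma$ for some $i$. Since
$n\le3d^2/2$, we have $T\le4(9d^{11/2})^d\le(2d)^{6d}$, and therefore
\[
 \gamma\ge(2d)^{-6d^2-7d}.
\]

The remaining two assertions are standard. For $d=1$ the sets are
intervals. Let $a_i\in[-\infty,\infty)$ be the largest left endpoint and
$b_i\in(-\infty,\infty]$ the smallest right endpoint in $\F_i$. The
hypothesis gives $b_1-a_2\ge1$ and $b_2-a_1\ge1$. Adding these shows that
$b_i-a_i\ge1$ for some $i$, so we may take $\gamma_1=1$.

For optimality, take fewer than $2d$ colors, each consisting of the $2d$
facet halfspaces of the same arbitrarily small cube. Any choice of one
member from each color omits a facet, so its intersection has infinite
volume. The intersection of each color is the cube. \qed

\section{Two complements}\label{sec:more}

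\subsection*{The constant}
The explicit constant in \cite{Iv} is $d^{-(4+o(1))d^2}$, and its proof
uses the uncolored theorem. If we also use that theorem, we obtain
\[
 \gamma_d=d^{-(7/2+o(1))d^2}.
\]
Indeed, take $v=(2d)^{-d}$ and $n=2d$, so that $T=4(16d^{7/2})^d$, and put
$V=v/T^{d+1}$. For some $i$, every subfamily of $\F_i$ with at most $2d$
members has intersection of volume at least $V$. Otherwise, choosing an
offending subfamily in each color would contradict
Proposition~\ref{prop:bounded}. By Nasz\'odi's theorem \cite{Na}, a finite
family of convex sets with this property has intersection of volume at
least $d^{-O(d)}V$.

\subsection*{The Steinitz theorem}
The second theorem of \cite{Iv} follows from the first by polarity.

\begin{corollary}[{\cite[Theorem 1.2]{Iv}}]
Let $X_1,\dots,X_{2d}\subset\R^d$ satisfy $A_iB\subset\conv X_i$, where
$|\det A_i|\ge1$. Then there are $x_i\in X_i$ and a matrix $A$ with
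$AB\subset\conv\{x_1,\dots,x_{2d}\}$ and
$|\det A|\ge(4d)^{-d}\gamma_d$.
\end{corollary}

\begin{proof}
Replace each $X_i$ by a finite subset whose convex hull contains
$\frac12A_iB$. Let $\F_i$ consist of the sets $\{y:\ip{x}{y}\le1\}$ for
$x\in X_i$. Then $\bigcap\F_i\subset2(A_i^{-1})^{\top}B$ has volume at
most $2^d\vol B$. By Theorem~\ref{thm:main} and scaling, there are
$x_i\in X_i$ such that
\[
 P=\{y:\ip{x_i}{y}\le1\text{ for all }i\}
\]
has volume at most $2^d\vol B/\gamma_d$. As $0$ is an interior point, $P$
is a convex body. Let $c+MB$ be its largest ellipsoid, so that
$|\det M|\le2^d/\gamma_d$. By John's theorem, $P\subset P-P\subset2dMB$.
Taking polars gives
\[
 AB\subset\conv\{0,x_1,\dots,x_{2d}\},\qquad
 A=(2d)^{-1}(M^{-1})^{\top}.
\]
The origin is interior to this polytope, so it is not a vertex and may be
omitted from the list.
\end{proof}

\end{document}
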